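\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\ord}{ord}

\title[A short proof of the golden ratio bound]
{Intersections of multiplicative translates of $3$-adic Cantor sets:
a short proof of the golden ratio bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sC(1,M)$ be the set of $3$-adic integers $x$ such that neither $x$
nor $Mx$ has a digit $2$. Abram, Bolshakov and Lagarias proved that its
Hausdorff dimension is at most $\log_3\phi$, with $\phi$ the golden ratio,
unless $M$ is a power of $3$. They also proved that equality occurs for
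integers $M$ with arbitrarily many nonzero ternary digits. This paper
derives both facts from one inequality, obtained by writing $(M-1)x$ in
balanced ternary. No automata are needed. The same expansion gives short
proofs of their results on the families $3^{2k}-3^k+1$ and $2\cdot3^k+1$,
and an exact dimension formula for the second family. An appendix lowers
their bound for the dimension of the $3$-adic exceptional set to
$\frac12\log_3 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma_3\subset\ZZ_3$ be the \emph{$3$-adic Cantor set}, consisting
of the sums $\sum_{j\ge0}x_j3^j$ with every $x_j\in\{0,1\}$. This paper
concerns the Hausdorff dimensions of the intersections
\[
\sC(M_1,\dots,M_r):=\{x\in\ZZ_3: M_ix\in\Sigma_3\text{ for }1\le i\le r\},
\]
and chiefly of $\sC(1,M)$ for a positive integer $M$. Throughout,
$\phi=\frac{1+\sqrt5}{2}$.

Lagarias \cite{Lag09} proved that $\dim_H\sC(1,M)\le\frac12$ when $M$ is
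not a power of $3$, and noted that $\dim_H\sC(1,7)=\log_3\phi\approx0.438$.
Abram and Lagarias \cite{AL14} described these sets by finite automata, and
found the same value $\log_3\phi$ for all $M=N_k:=3^k+1$. Abram, Bolshakov
and Lagarias \cite{ABL17} then showed that $\log_3\phi$ is the sharp upper
bound, and analyzed the families
\[
Q_k=3^{2k}-3^k+1=(2^k0^{k-1}1)_3,\qquad P_k=2\cdot3^k+1=(20^{k-1}1)_3 .
\]
Our object is to give simpler proofs of the main results of \cite{ABL17}.
For real missing-digit sets, upper bounds depending on the multiplier were
recently obtained by Jiang, Li, Li and Wu \cite{JLLW26}.

\subsection{The exceptional set and its nesting constants}

The subject arose from a conjecture of Erd\H{o}s \cite{Erd79}, that $2^8$
is the last power of $2$ with no ternary digit $2$. The \emph{exceptional
set} $\sE(\ZZ_3)$ of \cite{Lag09} consists of those $x\in\ZZ_3$ having
$2^nx\in\Sigma_3$ for infinitely many $n\ge0$. Lagarias conjectured that
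its dimension is $0$.

Let $\sE^{(r)}$ be the set of $x$ for which there are at least $r$ such
$n$. Let $\sE_\star^{(r)}$ be the union of the sets $\sC(M_1,\dots,M_r)$
over all integers $1=M_1<\dots<M_r$ congruent to $1$ modulo $3$. The
\emph{nesting constant} and the \emph{generalized nesting constant} are
the monotone limits
\[
\Gamma:=\lim_{r\to\infty}\dim_H\sE^{(r)},\qquad
\Gamma_\star:=\lim_{r\to\infty}\dim_H\sE_\star^{(r)} .
\]

\subsection{The $n$-digit constants and the method of proof}

Following \cite{ABL17}, let $\alpha_n$ be the supremum of $\dim_H\sC(1,M)$
over positive integers $M$ with at least $n$ nonzero ternary digits. The
central result of that paper is that $\alpha_n=\log_3\phi$ for all
$n\ge2$. Its upper bound is proved by sorting the digits along a path of
the automaton into several types, and using the types to inject $\sC(1,M)$
into some $\sC(1,N_k)$, whose dimension is computed separately. Its lower
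bound is proved by developing an interleaving operation on path sets and
identifying $\sC(1,Q_k)$ with an interleaving of $\sC(1,7)$.

Here we give a weight to each initial string of digits, and observe that
adding a digit multiplies the total weight by at most
$1+\phi^{-1}=\phi$. This proves the upper bound. For $M=Q_k$ the factor
is exactly $\phi$, which proves the lower bound.

Two ingredients come from earlier work. The mechanism by which a free
digit constrains the digit $\ord_3(M-1)$ places later also underlies
\cite[Theorem 6.2]{ABL17}. The weights are products of entries of the
Perron eigenvector of the golden mean shift; compare the treatment of
$N_k$ in \cite{AL14}. What we add is the balanced ternary expansion of
$(M-1)x$. It removes all carries from the problem, and lets the weights be
defined directly for every $M$.

\subsection{Roadmap}

The results are stated in Section \ref{sec:results}. Sections
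\ref{sec:digits} and \ref{sec:main} contain the whole proof of the main
theorem. The later sections are not needed for it: Sections \ref{sec:Q}
and \ref{sec:P} recover the remaining main results of \cite{ABL17}, on
$Q_k$ and $P_k$, and Appendix \ref{sec:app} shows that
$\Gamma_\star=\frac12\log_32$.

\section{Results}\label{sec:results}

\subsection{The $n$-digit constants $\alpha_n$}

The main theorem and its corollary contain Theorems 2.4--2.6,
Corollary 2.7 and Theorem 6.2 of \cite{ABL17}. (In the last of these the
value $M=1$ has to be excluded.)

\begin{thm}[Golden ratio bound]\label{thm:main}
\
\begin{enumerate}
\item If the positive integer $M$ is not one of $1,3,9,\dots$, then
$\dim_H\sC(1,M)\le\log_3\phi$.
\item For every $k\ge1$ we have $\dim_H\sC(1,Q_k)=\log_3\phi$.
\end{enumerate}
Consequently $\alpha_n=\log_3\phi$ for all $n\ge2$.
\end{thm}

\begin{cor}\label{cor:E}
We have
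$\dim_H\sE(\ZZ_3)\le\Gamma\le\Gamma_\star\le\log_3\phi
=\lim_{n\to\infty}\alpha_n$.
\end{cor}

\subsection{The infinite family $Q_k$}

A \emph{presentation} of $\sC(1,M)$ is a finite directed graph, with edges
labeled by digits and with a marked vertex, whose infinite paths from that
vertex spell exactly the expansions of the elements of $\sC(1,M)$. The
next result is \cite[Theorem 2.3]{ABL17}.

\begin{thm}[Presentation for $Q_k$]\label{thm:Q}
For $k\ge1$ the set $\sC(1,Q_k)$ has a strongly connected presentation
with $4^k$ vertices and $6\cdot4^{k-1}$ edges.
\end{thm}

\subsection{The infinite family $P_k$}

The first result for this family is \cite[Theorem 2.1]{ABL17}.

\begin{thm}[Presentation for $P_k$]\label{thm:P}
For $k\ge1$ the set $\sC(1,P_k)$ has a presentation $G_k$ with $2^{k+1}$
vertices, all reachable from the marked vertex. It has
$1+\lfloor k/2\rfloor$ strongly connected components, and they form a
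chain. The underlying graph has an automorphism of order $2$, which makes
it a connected double cover of the quotient graph $H_k$.
\end{thm}

In \cite[Theorem 2.2]{ABL17} the dimension of $\sC(1,P_k)$ is bounded
below by $\frac1{13}\log_32$ for all $k$, and by $\frac18\log_32$ in the
lower limit. Both bounds follow from an exact formula.

\begin{thm}[Hausdorff dimension for $P_k$]\label{thm:Pdim}
Let $\beta_k$ be the Mahler measure of $z^{k+1}-z^k-1$, that is, the
product of the moduli of its roots outside the unit circle. For every
$k\ge1$,
\[
\dim_H\sC(1,P_k)=\log_3\beta_k>\tfrac13\log_32 .
\]
\end{thm}

\subsection{Notation}

The digits of $x\in\Sigma_3$ are $x_0,x_1,\dots$, and we put $x_j=0$ for
$j<0$. A \emph{word} of a nonempty closed set $K\subset\Sigma_3$ is an
initial string $x_0\cdots x_{n-1}$ of an element of $K$. We write $W_n$
for the set of words of length $n$. The \emph{children} of $u\in W_n$ are
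the words in $W_{n+1}$ that extend $u$.

\section{Words and balanced ternary digits}\label{sec:digits}

\subsection{Hausdorff dimension}

We use the covering bound and the mass distribution principle
\cite[Chapter 4]{Fal14} in the following standard forms. Here $\beta>1$
and $C>0$ are constants.
\begin{enumerate}
\item[(D1)] If $|W_n|\le C\beta^n$ for all $n$, then
$\dim_HK\le\log_3\beta$.
\item[(D2)] Suppose each $u\in W_n$ has a mass
$0\le\mu(u)\le C\beta^{-n}$, equal to the total mass of its children, and
$\mu(\emptyset)>0$. Then $\dim_HK\ge\log_3\beta$.
\end{enumerate}
Indeed, $W_n$ indexes the balls of diameter $3^{-n}$ that meet $K$, and
$(3^{-n})^{\log_3\beta}=\beta^{-n}$. This gives (D1). In (D2), any finite
cover of the compact set $K$ by balls of diameters $3^{-n_i}$ satisfies
$C\sum_i\beta^{-n_i}\ge\mu(\emptyset)$.

\subsection{Balanced ternary digits}

Since $\{-1,0,1\}$ is a complete residue system modulo $3$, every $3$-adic
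integer has a unique \emph{balanced} expansion with these digits. The
balanced expansions of $z\ne z'$ first differ at index $\ord_3(z-z')$.

Fix $M\in1+3\ZZ_3$ with $M\neq1$, and put $k:=\ord_3(M-1)\ge1$. For
$x\in\Sigma_3$ write
\[
(M-1)x=\sum_{j\ge0}d_j3^j,\qquad d_j=d_j(x)\in\{-1,0,1\}.
\]

\begin{lem}\label{lem:digits}
\
\begin{enumerate}
\item An element $x\in\Sigma_3$ lies in $\sC(1,M)$ if and only if
$x_j+d_j\in\{0,1\}$ for all $j$.
\item The digits $x_0,\dots,x_{n-1}$ determine $d_0,\dots,d_{n+k-1}$.
Given these digits, the two values of $x_n$ produce different values of
$d_{n+k}$.
\item A word of $\sC(1,M)$ of length $n$ has two children if $d_n=0$, and
one child otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $y=Mx\in\Sigma_3$, then $\sum(y_j-x_j)3^j$ is a balanced expansion
of $(M-1)x$, so $x_j+d_j=y_j$. The converse holds because
$Mx=\sum(x_j+d_j)3^j$.

(2) If $x$ and $x'$ first differ at index $n$, then
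$\ord_3\big((M-1)(x-x')\big)=n+k$.

(3) By (2), $d_n$ is known before $x_n$ is chosen. The condition
$x_n+d_n\in\{0,1\}$ allows both digits if $d_n=0$, and exactly one
otherwise. In particular, any string of allowed choices can be continued
forever, and so is a word.
\end{proof}

\section{Bounds on Hausdorff dimensions: Proof of Theorem \ref{thm:main}}
\label{sec:main}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(1)]
Multiplication by $3$ shifts digits, so $\sC(1,3M)=\sC(1,M)$. If
$M\equiv2\pmod3$ and $0\ne x\in\Sigma_3$, then the lowest nonzero digit of
$Mx$ is $2$, so $\sC(1,M)=\{0\}$. We may therefore assume that
$M\equiv1\pmod3$ and $M>1$.

Put $e(0)=1$ and $e(\pm1)=\phi^{-1}$. By Lemma \ref{lem:digits}\,(2) we
can give each $u\in W_n$ the weight
\[
\omega(u):=e(d_n)\,e(d_{n+1})\cdots e(d_{n+k-1})\in[\phi^{-k},1].
\]
We claim that
\begin{equation}\label{eq:key}
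\sum_{u'\text{ child of }u}\omega(u')\le\phi\,\omega(u).
\end{equation}
Passing to a child multiplies the weight by $e(d_{n+k})/e(d_n)$.
\begin{itemize}
\item If $d_n\ne0$, there is one child, and its factor is at most $\phi$.
\item If $d_n=0$, there are two children. They have different values of
$d_{n+k}$, so their factors add up to at most $1+\phi^{-1}=\phi$.
\end{itemize}
This proves \eqref{eq:key}. By induction,
$\phi^{-k}|W_n|\le\sum_{u\in W_n}\omega(u)\le\phi^n$, and (D1) applies.
\end{proof}

\subsection{Equality for the family $Q_k$}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(2)]
In both cases above, \eqref{eq:key} is an equality as soon as some child
has $d_{n+k}=0$. For $M=Q_k$ we have $\ord_3(M-1)=k$ and
$(M-1)x=3^{2k}x-3^kx$, so
\begin{equation}\label{eq:Q}
d_j=x_{j-2k}-x_{j-k}.
\end{equation}
The choice $x_n=x_{n-k}$ is always allowed, since it gives
$x_n+d_n=x_{n-2k}\in\{0,1\}$, and it makes $d_{n+k}=0$. Hence
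\eqref{eq:key} is an equality for every $u$, and (D2) applies to
$\mu(u)=\phi^{-n}\omega(u)$. With part (1), this gives
$\dim_H\sC(1,Q_k)=\log_3\phi$.

Finally, a power of $3$ has one nonzero ternary digit, while $Q_k$ has
$k+1$. Thus $\alpha_n=\log_3\phi$ for all $n\ge2$.
\end{proof}

\subsection{Application to the exceptional set}

\begin{proof}[Proof of Corollary \ref{cor:E}]
Since $\sC(1,M)=\{0\}$ for $M\equiv2\pmod 3$, we have
\[
\sE(\ZZ_3)\subset\sE^{(r)}\subset\bigcup_{a\ge0}2^{-a}\sE_\star^{(r)} .
\]
Multiplication by $2$ is an isometry of $\ZZ_3$, and the dimension of a
countable union is the supremum of the dimensions. Hence
$\dim_H\sE(\ZZ_3)\le\Gamma\le\Gamma_\star\le\dim_H\sE_\star^{(2)}$, which
is at most $\log_3\phi$ by Theorem \ref{thm:main}\,(1).
\end{proof}

In particular, Stewart's theorem on the ternary digits of $2^n$, which is
invoked in \cite[Section 6.1]{ABL17}, is not required.

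\section{The infinite family $Q_k=3^{2k}-3^k+1$: Path set structure}
\label{sec:Q}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
By \eqref{eq:Q} and Lemma \ref{lem:digits}\,(1), the only condition on $x$
is that $(x_{j-2k},x_{j-k},x_j)$ is never $(0,1,0)$ or $(1,0,1)$. Take as
vertices the $4^k$ binary strings $w_0\cdots w_{2k-1}$, which record the
last $2k$ digits read, and mark the zero string. Draw an edge labeled $a$
from $w$ to $w_1\cdots w_{2k-1}a$ whenever $(w_0,w_k,a)$ is a permitted
triple. Half of the vertices have two outgoing edges and the others have
one, so there are $6\cdot4^{k-1}$ edges. Given vertices $AB$ and $CD$,
written in blocks of length $k$, the string $ABBCCD$ contains no forbidden
triple. It therefore describes a path from $AB$ to $CD$.
\end{proof}

\section{The infinite family $P_k=2\cdot3^k+1$}\label{sec:P}

\subsection{The family $P_k$: Path set structure}

\begin{proof}[Proof of Theorem \ref{thm:P}]
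Here $(P_k-1)x=3^{k+1}x-3^kx$, so $d_j=x_{j-k-1}-x_{j-k}$. Let the
vertices of $G_k$ be the binary strings $w_0\cdots w_k$, with the zero
string marked. Draw an edge labeled $a\in\{0,1\}$ from $w$ to
$w_1\cdots w_ka$ whenever $a+w_0-w_1\in\{0,1\}$. This is a presentation by
Lemma \ref{lem:digits}\,(1). The digit $a=1-w_0$ is always allowed, and
$a=w_0$ is allowed exactly when $w_0=w_1$. So complementing all digits is
an automorphism of order $2$ with no fixed vertex, and $G_k$ doubly covers
the quotient $H_k$.

To describe $H_k$, define modulo $2$
\[
c_i=w_i+w_{i+1}\quad(0\le i<k),\qquad c_k=w_k+w_0+1 .
\]
The map $w\mapsto S=\{i:c_i=1\}$ identifies the vertices of $H_k$ with the
subsets of $\{0,\dots,k\}$ of odd size. The digit $1-w_0$ sends $c$ to
$(c_1,\dots,c_k,c_0)$. The digit $w_0$, allowed when $c_0=0$, sends $c$ to
$(c_1,\dots,c_{k-1},1-c_k,1)$. Regard $S$ as a set of particles on the
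circle $\ZZ/(k+1)\ZZ$. The edges are then of three kinds.
\begin{enumerate}
\item[(R)] \emph{Rotation}, always available: every particle moves from
$i$ to $i-1$.
\item[(W)] \emph{Waiting}, if $0\notin S$ and $k\in S$: the particle at
$k$ stays, and the others rotate.
\item[(B)] \emph{Birth}, if $0,k\notin S$: all particles rotate, and new
ones appear at $k-1$ and $k$.
\end{enumerate}

We show that vertices with the same value of $|S|$ are mutually reachable.
In $G_k$, a run of $k+1$ rotations takes $w$ to its complement, so it is
enough to work in $H_k$. There rotations can be undone by further
rotations. Combining (W) with rotations, we can make any one particle hop
from $i$ to a vacant site $i+1$. A hop can be undone too: let each of the
other particles hop once, in order backwards around the circle, and the
result is a rotation of the original set. So the contents of any two
adjacent sites can be exchanged, which connects all sets of a given size.

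Only (B) changes $|S|$. It adds $2$, and it is available from some set of
each odd size $m\le k-1$. The marked vertex has $S=\{k\}$. Thus every
vertex is reachable, and the components form a chain indexed by the
$1+\lfloor k/2\rfloor$ odd numbers $m\le k+1$.
\end{proof}

\subsection{The family $P_k$: Hausdorff dimension}

We count the motions of non-colliding particles with an exterior power.
This device, including the role of odd parity on a circle, goes back to
Karlin and McGregor \cite{KM59}.

\begin{proof}[Proof of Theorem \ref{thm:Pdim}]
Let $\mathbf A$ be the adjacency matrix of $H_k$. It is block triangular,
with one diagonal block $\mathbf A_m$ for each odd $m\le k+1$, recording
the edges (R) and (W). Define a linear map $T$ on a basis $b_0,\dots,b_k$
by
\[
Tb_0=b_k,\qquad Tb_i=b_{i-1}\quad(0<i<k),\qquad Tb_k=b_{k-1}+b_k .
\]
Its characteristic polynomial is $z^{k+1}-z^k-1$; call the roots
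$z_0,\dots,z_k$.

For $|S|=m$ let $b_S$ be the wedge product of the $b_i$ with $i\in S$, in
increasing order. If $0\notin S$, expanding $(\bigwedge^mT)b_S$ gives the
term (R), together with the term (W) when $k\in S$. If $0\in S$, only the
term (R) survives, because $b_k\wedge b_k=0$, and its sign is
$(-1)^{m-1}=1$. So $\mathbf A_m$ is the transposed matrix of
$\bigwedge^mT$, and its eigenvalues are the products of $m$ of the $z_i$.

These products have modulus at most $\beta_k$. The value $\beta_k$ is
attained, because the number of roots outside the unit circle is odd.
Indeed, nonreal roots come in conjugate pairs, while $z^k(z-1)=1$ has one
solution $z>1$, which is simple, and none with $z<-1$. Hence $\mathbf A$
has spectral radius $\beta_k>1$.

Words of length $n$ correspond to paths of length $n$ in $H_k$ from
$\{k\}$, so (D1) applies for every $\beta>\beta_k$. By the
Perron--Frobenius theorem, $\mathbf A\xi=\beta_k\xi$ for some nonzero
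vector $\xi\ge0$. Every vertex is reachable from $\{k\}$, so
$\xi_{\{k\}}>0$. Give a path of length $n$ ending at $S$ the mass
$\beta_k^{-n}\xi_S$. Then (D2) applies, and the dimension is
$\log_3\beta_k$.

It remains to bound $\beta_k$. The coefficients of the polynomial give
$\prod|z_i|=1$, $\sum z_i=1$ and $\sum1/\bar z_i\in\{0,-1\}$. Therefore
\[
1\le\Big|\sum_i\big(z_i-1/\bar z_i\big)\Big|
\le\sum_i\big|\,|z_i|-|z_i|^{-1}\big|\le2\big(\beta_k-\beta_k^{-1}\big).
\]
The last step applies the inequality
$(s-s^{-1})+(t-t^{-1})\le st-(st)^{-1}$, valid for $s,t\ge1$, separately
to the numbers $|z_i|>1$ and to the numbers $|z_i|^{-1}>1$. Each group has
product $\beta_k$. It follows that
$\beta_k\ge\frac{1+\sqrt{17}}4>2^{1/3}$.
\end{proof}

\begin{rem}
The last estimate is a weak case of Smyth's theorem on nonreciprocal
polynomials, which gives $\beta_k\ge\beta_4=1.3247\ldots$. By work of Boyd
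and Smyth, $\beta_k\to1.38135\ldots$ as $k\to\infty$. See \cite{Smy08} for
both results. The oscillating dimensions in \cite[Table 2.1]{ABL17}
therefore converge, to about $0.2941$.
\end{rem}

\appendix
\section{The generalized nesting constant}\label{sec:app}

Applying Lemma \ref{lem:digits} to many multipliers at once improves
Corollary \ref{cor:E}. The encoding below adapts the method of Kleitman
and Winston \cite{KW82} for counting independent sets. The conclusion is
analogous to Alon's bound \cite{Alo91} for regular graphs.

\begin{thm}
We have $\Gamma_\star=\frac12\log_32\approx0.3155$. In particular,
$\dim_H\sE(\ZZ_3)\le\frac12\log_32$.
\end{thm}

\begin{proof}
The lower bound is in \cite{AL14}, where it is credited to Bolshakov. The
elements of $\Sigma_3$ supported on even indices form a set of dimension
$\frac12\log_32$, and they lie in $\sC(1,N_k)$ for every odd $k$.

For the upper bound, fix an integer $L\ge5$ and put $r=L^2$. First let
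$K=\sC(1,M_1,\dots,M_r)$, where $M_t\in1+3\ZZ_3$ and the numbers
$k_t=\ord_3(M_t-1)$ are finite and distinct. Let $k$ be the largest $k_t$,
and write $d_j^{\,t}$ for the balanced digits of $(M_t-1)x$.

For a word $u$ of $K$ of length $n$, call an index $j$ \emph{closed} if
$d_j^{\,t}\ne0$ for some $t$ with $j<n+k_t$, and \emph{open} otherwise.
A closed index stays closed when $u$ is extended. Suppose $u$ has two
children. By Lemma \ref{lem:digits}, the index $n$ is open for $u$, and
each index $n+k_t$ is closed for at least one child. Call $u$ \emph{light}
if fewer than $L$ of the indices $n+k_t$ are open for $u$. Otherwise,
\emph{mark} one child of $u$ that closes at least $L/2$ open indices.

Now take a word of length $N$. Its closed indices lie in $[0,N+k)$, so at
most $2(N+k)/L$ of its prefixes are marked. Let $B\subset[0,N)$ be the set
of lengths of its light proper prefixes. If $n$ and $n+k_t$ both lie in
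$B$, then the index $n+k_t$ is open for the prefix of length $n+k_t$, hence
for the prefix of length $n$. Since $B$ and $B-k_t$ lie in $[-k,N)$,
\[
r\,(2|B|-N-k)\le\sum_{t=1}^r|B\cap(B-k_t)|\le LN .
\]
Thus $|B|\le\frac12(N+k+N/L)$.

The word can be rebuilt digit by digit from two data: the set of lengths
of its marked prefixes, and the list of digits that follow its light
prefixes. Let $h$ be the binary entropy function, so that
$\sum_{i\le pN}\binom Ni\le2^{h(p)N}$ for $p\le\frac12$. Counting the
possible data and using (D1), we obtain
\begin{equation}\label{eq:many}
\dim_HK\le\Big(\frac12+\frac1{2L}+h\Big(\frac2L\Big)\Big)\log_32 .
\end{equation}

Next, any set of at least $3^r$ positive integers contains distinct
$m_0,\dots,m_r$ with the numbers $\ord_3(m_t-m_0)$, $1\le t\le r$, all
different. To see this, split the set according to the lowest ternary
digit on which its members do not all agree. Apply induction on $r$ to the
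largest class, and take $m_r$ from another class. If all the integers are
congruent to $1$ modulo $3$, then multiplication by $m_0$ maps
$\sC(m_0,\dots,m_r)$ isometrically onto a set $K$ as above, with
$M_t=m_t/m_0$. So the right side of \eqref{eq:many} bounds
$\dim_H\sE_\star^{(3^r)}$, and hence $\Gamma_\star$. Let $L\to\infty$.
\end{proof}

\end{document}
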